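\documentclass[11pt]{amsart}
\usepackage[left=1.3in,right=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rk}{Remark}[section]
\def\Diff{\mathrm{Diff}}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\al{\alpha}
\def\brho{\boldsymbol{\rho}}
\def\id{\mathrm{id}}
\def\tr{\operatorname{tr}}
\def\dist{\operatorname{dist}}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cL{\mathcal L}
\def\cV{\mathcal V}
\def\cY{\mathcal Y}

\title[Global rigidity of ABC actions]{A sharp criterion for global rigidity of abelian-by-cyclic actions on $\T^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
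We study $C^r$ actions, $1<r\le\infty$, of abelian-by-cyclic groups on $\T^N$ in which the cyclic generator is Anosov and the abelian subgroup is homotopic to the identity. We show that such an action is $C^{r-\eps}$ conjugate to an affine action unless its rotation vectors lie in an explicit countable union of proper affine subspaces. There is no assumption of closeness to the affine action, no assumption on the spectrum or on oscillation, and no Diophantine condition. The exceptional set cannot be reduced: every affine action in it has nonrigid $C^r$ perturbations for some $r>1$. In dimension two we also treat the exceptional set, which removes volume preservation from a theorem of Hurtado and Xue. The proofs combine an accessibility argument based on cohomological dimension with a Liouville theorem on unstable leaves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

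\section{Introduction}

Consider the automorphism $(x,y)\mapsto(2x+y,x+y)$ of $\T^2$ together with the translations by $(\rho,0)$ and $(0,\rho)$. These three maps generate a solvable group. Suppose this group acts on $\T^2$ by other diffeomorphisms, in the same homotopy classes and with the same rotation vectors, and that the first generator is still Anosov. For which $\rho$ must the two actions be smoothly conjugate? The theory of circle maps suggests a Diophantine condition. We will see that, if all regularities $r>1$ are allowed, the exact condition is $\rho\notin\Q(\sqrt5)$, and that there is an equally explicit answer in every dimension.

For a $d\times d$ integer matrix $B=(b_{ij})$ with $\det B\ne0$, the associated \emph{abelian-by-cyclic} (ABC) group is
\[
\Gamma_B=\Big\langle g_0,g_1,\dots,g_d\ \Big|\ g_0g_ig_0^{-1}=\prod_{j=1}^d g_j^{b_{ji}},\ \ [g_i,g_j]=1,\ \ 1\le i,j\le d\Big\rangle .
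\]
The rigidity problem for its actions on $\T^N$ with an Anosov element was introduced by Wilkinson and Xue \cite{WX}.

\subsection{Affine actions and rotation vectors}
Let $A\in\mathrm{GL}(N,\Z)$ be hyperbolic, with stable and unstable subspaces $E^s$ and $E^u$. Write $\tau_v(x)=x+v$. If the $N\times d$ matrix $\brho=(\rho_1,\dots,\rho_d)$ satisfies $A\brho=\brho B$ mod $\Z^{N\times d}$, then $g_0\mapsto A$, $g_i\mapsto\tau_{\rho_i}$ defines an affine action $\bar\al(A,\brho)$ of $\Gamma_B$.

For a homeomorphism $T$ of $\T^N$ homotopic to the identity, with lift $\tilde T$ and invariant probability measure $\mu$, we call $\int(\tilde T-\id)\,d\mu$ mod $\Z^N$ a \emph{rotation vector} of $T$. It may depend on $\mu$. Conjugating by a homeomorphism homotopic to the identity does not change the set of rotation vectors.

\begin{Def}
A collection of vectors $\rho_1,\dots,\rho_d$ is \emph{$s$-degenerate} if there is an $A$-invariant rational subspace $V\subsetneq\R^N$ such that
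\[
\rho_i\in E^s+V+\Q^N\qquad\text{for all }i=1,\dots,d.
\]
It is \emph{$u$-degenerate} if this holds with $E^u$ in place of $E^s$, and \emph{nondegenerate} if it is neither.
\end{Def}

The map induced by $A$ on $\R^N/V$ has determinant $\pm1$, so $E^s+V$ and $E^u+V$ are proper subspaces. Hence a collection is nondegenerate as soon as one of its members avoids a fixed countable union of proper affine subspaces. If $A$ is irreducible, only $V=0$ occurs. In the opening example, nondegeneracy means $\rho\notin\Q(\sqrt5)$.

\subsection{Global rigidity}
We say that a map is $C^{r-\eps}$ if it is $C^{r'}$ for all $r'<r$. For $r=\infty$ this means $C^\infty$. Our main result is the following.

\begin{Thm}\label{ThmMain}
Let $1<r\le\infty$, and let $\al\colon\Gamma_B\to\Diff^r(\T^N)$ be an action such that
\begin{enumerate}
\item $\al(g_0)$ is Anosov and homotopic to $A$;
\item $\al(g_1),\dots,\al(g_d)$ are homotopic to the identity and, for some choice of invariant measures, their rotation vectors $\rho_1,\dots,\rho_d$ are nondegenerate.
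\end{enumerate}
Then there is a $C^{r-\eps}$ diffeomorphism $h$, homotopic to the identity, with $h\circ\al=\bar\al(A,\brho)\circ h$.
\end{Thm}

For $N>2$, the main global theorem of \cite{WX} gives a $C^{1,\nu}$ conjugacy under the following hypotheses: $A$ has simple real spectrum; $\al(g_0)$ is $C^1$ close to $A$; the abelian subgroup is $(\Z^N)^K$ with $K$ large; one copy of $\Z^N$ has slow oscillation; and the rotation vectors lie in a full measure set given by a quantitative Kronecker theorem. Theorem \ref{ThmMain} drops the first four hypotheses, replaces the last by nondegeneracy, and raises the regularity to $C^{r-\eps}$. The local theorem of \cite{WX} gives a $C^\infty$ conjugacy for small perturbations with simultaneously Diophantine rotation vectors. Theorem \ref{ThmMain} is global and allows Liouville vectors.

Hurtado and Xue \cite{HX} removed the oscillation hypothesis on $\T^2$. There they obtained smooth rigidity for faithful volume-preserving actions, and for general actions with rotation vectors in an implicit full measure set. For $N>2$ they obtained a $C^{1,\nu}$ conjugacy for certain topologically affine actions translating along eigendirections, when $\al(g_0)$ is volume preserving and $C^1$ close to $A$. Dong and Shi \cite{DS} proved smooth rigidity of locally free $C^2$ actions of $\Z\ltimes_\lambda\R$ on $\T^2$. For a single $C^\infty$ Anosov diffeomorphism, Kalinin, Sadovskaya and Wang \cite{KSW} showed that a $C^1$ conjugacy to a very weakly irreducible $A$ is $C^\infty$. That implication fails for general $A$ \cite{Ll}, and we do not use it.

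\subsection{Degenerate rotation vectors}
The condition in Theorem \ref{ThmMain} is also necessary. With $\lambda$ ranging over the eigenvalues of $A$, put
\[
r(A)=1+\frac{\min_{|\lambda|<1}\big|\log|\lambda|\big|}{\max\log|\lambda|}.
\]

\begin{Thm}\label{ThmSharp}
Let $\bar\al(A,\brho)$ be an affine action with $s$-degenerate $\brho$, and let $1<r<r(A)$. Then there are $C^r$ actions, arbitrarily $C^r$ close to $\bar\al(A,\brho)$ and with the same rotation vectors, that are not $C^1$ conjugate to any affine action. The same holds for $u$-degenerate $\brho$ and $1<r<r(A^{-1})$.
\end{Thm}

\begin{Rk}\label{RkFinite}
It is asked in \cite{WX} whether faithfulness suffices for the smooth rigidity of actions close to affine ones. In every finite regularity the answer is negative, even for irreducible $A$. Let $A^{-1}$ be the companion matrix of $x^N-jx^{N-1}+(-1)^N$. As $j\to\infty$, one root is asymptotic to $j$ and the others have modulus asymptotic to $j^{-1/(N-1)}$. Thus $A$ is irreducible for large $j$, and $r(A)\to N$. Take $B=A$ and let $\brho$ be the projection onto $E^s$ along $E^u$. This action is faithful and $s$-degenerate.
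\end{Rk}

For $N=2$ we have $r(A)=2$, and this threshold is exact.

\begin{Thm}\label{Thm2}
Let $B\in\mathrm{SL}(2,\Z)$ be hyperbolic, and let $\al\colon\Gamma_B\to\Diff^r(\T^2)$ be a faithful action with $\al(g_0)$ Anosov and homotopic to $A\in\mathrm{SL}(2,\Z)$. Suppose that $r>2$, or that $r=2$ and $|\tr A|\ge|\tr B|$. Then $\al$ is $C^{r-\eps}$ conjugate to an affine action.
\end{Thm}

This is proved in \cite{HX} for volume-preserving actions, with the remark that volume preservation might be unnecessary. In higher dimensions we have not been able to decide the following.

\medskip
\noindent{\bf Question.} {\it For $N\ge3$ and $r=\infty$, does Theorem \ref{ThmMain} hold for degenerate rotation vectors that generate a dense subgroup of $\T^N$?}
\medskip

For the $\brho$ of Remark \ref{RkFinite}, the translations correspond to the maps $x\mapsto W^s(x)\cap W^u(x+p)$, $p\in\Z^N$, of the universal cover. A positive answer would therefore smoothly linearize every Anosov diffeomorphism of $\T^N$ with $C^\infty$ invariant foliations. Benoist and Labourie \cite{BL} proved such a linearization in the presence of an invariant connection.

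\subsection{Topological and smooth conjugacy}
Theorem \ref{ThmMain} follows from two independent statements. The first needs neither differentiability nor finite generation.

\begin{Thm}\label{ThmTop}
Let $\cA$ be an abelian group of homeomorphisms of $\T^N$ homotopic to the identity, with $A\cA A^{-1}=\cA$. If some elements $T_1,\dots,T_d\in\cA$ have nondegenerate rotation vectors, then $\cA$ consists of translations.
\end{Thm}

\begin{Thm}\label{ThmSmooth}
Let $f$ be a $C^r$ Anosov diffeomorphism of $\T^N$, $1<r\le\infty$, and let $h$ be a homeomorphism homotopic to the identity with $hf=Ah$. If $h^{-1}\tau_{\rho_i}h$ is a $C^r$ diffeomorphism for each member of a nondegenerate collection $\rho_1,\dots,\rho_d$, then $h$ is a $C^{r-\eps}$ diffeomorphism.
\end{Thm}

In both proofs we conjugate by high powers of $A$ and find an object that is invariant under translation by the limit points of the orbits $\{A^n\rho_i\}$. These limit points generate a dense subgroup. No rate of density is needed, which is why Diophantine conditions do not appear.

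Theorem \ref{ThmTop} is proved in Section \ref{STop}. Section \ref{SPrelim} sets up norms along expanding foliations, and Section \ref{SReg} contains the regularity argument. The remaining theorems are proved in Section \ref{SProofs}.

\section{The topological conjugacy}\label{STop}

In this section we prove Theorem \ref{ThmTop}. Throughout the paper, nondegeneracy is used only through the next lemma.

\begin{Lm}\label{LmLimit}
If $\rho_1,\dots,\rho_d$ is not $s$-degenerate, then the $\omega$-limit sets of the $\rho_i$ under $A$ generate a dense subgroup of $\T^N$. If it is not $u$-degenerate, the same holds under $A^{-1}$.
\end{Lm}
\begin{proof}
Let $Q$ be the closed subgroup generated by the $\omega$-limit sets. It is $A$-invariant. If $Q\ne\T^N$, its Lie algebra $V$ is a proper invariant rational subspace, and $Q$ lies in the image of $V+\Q^N$. On the torus $\T^N/Q$ the forward orbit of each $\rho_i$ tends to $0$. So $\rho_i$ lies on the stable manifold of $0$ in $\T^N/Q$, which is the image of $E^s$. Hence $\rho_i\in E^s+V+\Q^N$ for all $i$. The second statement is symmetric.
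\end{proof}

\subsection{Asymptotically invariant functions}
Let $\tilde\cA$ be the group of all lifts to $\R^N$ of elements of $\cA$. For $T\in\tilde\cA$ the displacement $c_T=T-\id$ is $\Z^N$-periodic, and
\begin{equation}\label{EqDisp}
c_{A^nTA^{-n}}=A^n\,c_T\circ A^{-n}.
\end{equation}
For $S,T\in\tilde\cA$, the difference $ST-TS=(c_S\circ T-c_S)-(c_T\circ S-c_T)$ is a constant integer vector. Integrating against an $\cA$-invariant probability measure shows that it vanishes. Thus
\begin{equation}\label{EqComm}
c_S\circ T-c_S=c_T\circ S-c_T .
\end{equation}

For a continuous vector-valued function $u$ on $\T^N$, put $u_n=u\circ A^{-n}$. We call $u$ \emph{asymptotically invariant} if $\|u_n\circ T-u_n\|_{C^0}\to0$ as $n\to+\infty$ for every $T\in\tilde\cA$. Let $\pi^u,\pi^s$ be the projections of the splitting $E^u\oplus E^s$.

\begin{Lm}\label{LmAsym}
For every $S\in\tilde\cA$, the function $u=\pi^uc_S$ is asymptotically invariant.
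\end{Lm}
\begin{proof}
Put $S_n=A^nSA^{-n}$. By \eqref{EqDisp} and \eqref{EqComm},
\[
u_n\circ T-u_n=A^{-n}\pi^u(c_{S_n}\circ T-c_{S_n})=A^{-n}\pi^u(c_T\circ S_n-c_T).
\]
The function $c_T$ is bounded and $A^{-n}|_{E^u}\to0$.
\end{proof}

The functions $u_n$ are also nearly constant on bounded pieces of unstable leaves. As in Brin's argument for transitivity \cite{Bri}, they are then nearly constant on bounded pieces of accessibility classes. For accessibility classes near toral automorphisms with two-dimensional center, see \cite{RH}. Here the maps are only continuous and the dimension is arbitrary, so we need a different way to show that the classes are large.

\subsection{A lemma on continuous flows}
We use the support of a class of top degree, a standard device in cohomological dimension theory.

\begin{Lm}\label{LmFlows}
Let $\cY$ be a nonempty family of nonempty compact subsets of $\R^N$, and let $\mathcal F$ be a family of continuous flows on $\R^N$. Suppose that $\bigcup_{|t|\le1}\phi_t(Y)\in\cY$ whenever $Y\in\cY$ and $\phi\in\mathcal F$. Then there are $Y\in\cY$, an open set $O$, and a nonempty set $\Sigma\subset Y\cap O$, closed in $O$, with the following property: if $z\in\Sigma$, $\phi\in\mathcal F$, and $\phi_t(z)\in O$ for all $t\in[0,1]$, then $\phi_1(z)\in\Sigma$.
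\end{Lm}
\begin{proof}
For $Y$ compact and $U$ open write
\[
H^j(Y|U)=\check H^j(Y,Y\setminus U;\Z/2)=H^j_c(Y\cap U;\Z/2).
\]
The properties of \v Cech cohomology with compact supports used below can be found in \cite{Bre}. These groups vanish for $j>N$. Let $k$ be the largest integer such that $H^k(Y|O)\ne0$ for some $Y\in\cY$ and some open $O$. Fix such $Y$ and $O$, and a nonzero linear functional $\ell$ on $H^k(Y|O)$.

Call an open set $U\subset O$ \emph{null} if $\ell$ vanishes on the image of $H^k(Y|U)\to H^k(Y|O)$. Open subsets of null sets are null, and so is $O\setminus Y$. Since $H^{k+1}(Y|U\cap U')=0$, the Mayer--Vietoris sequence shows that the union of two null sets is null. Cohomology with compact supports commutes with directed unions of open sets, so the union of all null sets is null. Its complement $\Sigma$ in $O$ is therefore nonempty, closed in $O$, and contained in $Y$.

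Let $z$ and $\phi$ be as in the statement, and put $Y'=\bigcup_{|t|\le1}\phi_t(Y)$. Let $U$ be any open neighborhood of $z$ so small that $\phi_t(U)\subset O$ for $t\in[0,1]$. Then
\[
\phi_{-t}\colon(Y,Y\setminus O)\to(Y',Y'\setminus U),\qquad t\in[0,1],
\]
is a homotopy of maps of pairs. These maps induce a single homomorphism $\iota\colon H^k(Y'|U)\to H^k(Y|O)$.

At $t=0$ we see that $\iota$ is the composition $H^k(Y'|U)\to H^k(Y|U)\to H^k(Y|O)$. The first arrow is onto, because the next term of its exact sequence is $H^{k+1}(Y'|U\setminus Y)=0$. Since $U$ is not null, $\ell\circ\iota\ne0$. At $t=1$ we see that $\iota$ factors through the natural map $H^k(Y|\phi_1U)\to H^k(Y|O)$. Hence $\phi_1U$ is not null. As $U$ can be taken arbitrarily small, $\phi_1(z)\in\Sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmTop}}
Let $W$ be the subspace spanned by $E^u$ and all differences $c_T(x)-c_T(x')$, where $T\in\tilde\cA$ and $x,x'\in\R^N$. By \eqref{EqDisp} it is $A$-invariant. We have $W=E^u\oplus W_0$ with $W_0=W\cap E^s$.

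\begin{Prop}\label{PropAccess}
Every asymptotically invariant function $u$ is invariant under translation by $W_0$.
\end{Prop}
\begin{proof}
Choose $y_0\in\R^N$ whose backward $A$-orbit is dense in $\T^N$. Let $\cY$ be the family of nonempty compact sets $Y\subset y_0+W$ with $\operatorname{diam}u_n(Y)\to0$. It contains $\{y_0\}$. Let $\mathcal F$ consist of the flows
\[
\phi_t=\tau_{-w_0}\,T\,\tau_{tw}\,T^{-1}\tau_{w_0},\qquad T\in\tilde\cA,\quad w_0,w\in E^u.
\]
Explicitly,
\begin{equation}\label{EqFlow}
\phi_t(z)=z+T(y+tw)-T(y),\qquad\text{where } y=T^{-1}(z+w_0).
\end{equation}
So $\phi_t$ preserves $y_0+W$. Also $\sup_{|t|\le1}\|u_n\circ\phi_t-u_n\|_{C^0}\to0$, since this holds for each of the five factors of $\phi_t$. Thus Lemma \ref{LmFlows} applies and gives $Y$, $O$ and $\Sigma$. Fix $z\in\Sigma$ and $\eta>0$ such that $O$ contains the ball of radius $3\eta$ about $z$.

\smallskip
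{\bf Step 1: $Y$ contains a neighborhood of $z$ in $z+W$.}
Choose a finite set $\mathcal T\subset\tilde\cA$, containing $\id$, that suffices to span $W$ in its definition. For $\delta>0$ let
\[
J_\delta=\{T(y+w)-T(y):\ T\in\mathcal T,\ y\in\R^N,\ w\in E^u,\ |w|\le\delta\}\subset W.
\]
This set is symmetric and shrinks to $\{0\}$ as $\delta\to0$. Its span contains $E^u$. By subdividing $w$, the span also contains $c_T(y+w)-c_T(y)$ for all $T\in\mathcal T$ and $w\in E^u$. Since $E^u$ is dense in $\T^N$, the set $J_\delta$ spans $W$.

Take $\delta$ so small that all vectors of $J_\delta$ are shorter than $\eta$. Let $z'\in\Sigma$ with $|z'-z|<\eta$, and let $v=T(y+w)-T(y)\in J_\delta$. By choosing $w_0$, we can make $T^{-1}(z'+w_0)$ as close to $y$ mod $\Z^N$ as we like. By \eqref{EqFlow}, the path $\phi_t(z')$, $t\in[0,1]$, stays in $z'+J_\delta\subset O$ and ends arbitrarily close to $z'+v$. Since $\Sigma$ is closed in $O$, we get $z'+v\in\Sigma$.

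Now choose a basis of $W$ in $J_\delta$, and let $Z_\delta$ be the lattice it generates. For small $\delta$, each point of $z+Z_\delta$ within $\eta/2$ of $z$ can be reached from $z$ by steps in $J_\delta$ without leaving the $\eta$-ball about $z$. Such points therefore lie in $\Sigma\subset Y$. Letting $\delta\to0$ completes Step 1, because $Y$ is closed.

\smallskip
{\bf Step 2: passing to the limit.}
The map $A^{-1}$ expands $W_0$, and $\operatorname{diam}u(A^{-n}Y)\to0$. So Step 1 gives
\[
u(A^{-n}z+v)-u(A^{-n}z)\to0\qquad\text{for every }v\in W_0.
\]
Let $K$ be the closure of the image of $W_0$ in $\T^N$. Given $x\in\T^N$, choose $n_j\to\infty$ with $A^{-n_j}y_0\to x$ in $\T^N$. Since $z\in y_0+E^u+W_0$, a subsequence of $A^{-n_j}z$ converges to some $x'\in x+K$. Then $u$ is constant on $x'+W_0$, and hence on its closure $x+K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmTop}]
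Let $S\in\tilde\cA$ and $u=\pi^uc_S$. By Lemma \ref{LmAsym} and Proposition \ref{PropAccess}, all the $u_n$ are $W_0$-invariant. Lift $T_i$, and let $\rho_i$ be the corresponding average of $c_{T_i}$. Then $T_i(x)-(x+\rho_i)$ is bounded and lies in $E^u\oplus W_0$. Hence $\|u_n\circ T_i-u_n\circ\tau_{\rho_i}\|_{C^0}\to0$, and so
\[
\|u\circ\tau_{A^{-n}\rho_i}-u\|_{C^0}=\|u_n\circ\tau_{\rho_i}-u_n\|_{C^0}\to0 .
\]
Thus $u$ is invariant under translation by every limit point of $A^{-n}\rho_i$, $n\to+\infty$. By Lemma \ref{LmLimit}, $u$ is constant. Replacing $A$ by $A^{-1}$ shows that $\pi^sc_S$ is constant too.
\end{proof}

\section{Preliminaries: norms along expanding foliations}\label{SPrelim}

In this section and the next, $r\in(1,\infty)$ is not an integer, $f$ is a $C^r$ Anosov diffeomorphism, and $h$ is a homeomorphism homotopic to the identity with $hf=Ah$. We lift $h$ to $\R^N$, put $G=h^{-1}$, and lift $f$ as $GAh$. Let $T_\gamma=G\tau_\gamma h$. The set
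\[
\Lambda=\{\gamma\in\T^N:\ T_\gamma\text{ is a $C^r$ diffeomorphism}\}
\]
is a subgroup with $A\Lambda=\Lambda$. Let $\Omega$ be the union of the $\omega$-limit sets of its elements under $A$. We assume:
\[
\Omega\text{ generates a dense subgroup of }\T^N.\tag{$*$}
\]
Since $A\Lambda=\Lambda$, the set $\Omega$ does not change when $f$ and $A$ are replaced by $f^m$ and $A^m$, $m\geq1$.

\begin{Def}
An $A$-invariant subspace $E\subset E^u$ is \emph{regular} if the leaves $G(x+E)$ are uniformly $C^r$, in the following sense. There is $\delta>0$ such that for each $x\in\R^N$ there are a subspace $E_x$ of dimension $\dim E$ and a map
\[
\psi_x\colon D_x=\{z\in E_x:|z|\le\delta\}\to G(x+E),\qquad\psi_x(z)=G(x)+z+\sigma_x(z),
\]
where $\sigma_x$ has values in $E_x^\perp$, $\sigma_x(0)=0$, $D\sigma_x(0)=0$, and $\sup_x\|\sigma_x\|_{C^r}<\infty$.
\end{Def}

By the unstable manifold theorem, $E^u$ is regular. Write $\Delta_vG=G\circ\tau_v-G$. Our goal is the following statement.

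\begin{Prop}\label{PropMain}
Assume $(*)$. Let $E$ be regular and let $1<r'<r$.
\begin{enumerate}
\item There are a basis of $E$, an integer $q>r'$ and a constant $C$ such that $\|\Delta^q_{te}G\|_{C^0}\le C|t|^{r'}$ for every basis vector $e$ and all $|t|\le1$.
\item If $v\in E$ and $G(y+tv)-G(y)=o(t)$ as $t\to0$ for some $y$, then $v=0$.
\end{enumerate}
\end{Prop}

Fix $r'$ and a regular subspace $E\ne0$.

\subsection{Charts and constants}
By invariance of domain, $\psi_x$ parametrizes a neighborhood of $G(x)$ in its leaf. So $E_x$ is the tangent space of the leaf, and $\psi_x$ is unique. Uniqueness and the Arzel\`a--Ascoli theorem show that $E_x$ and $\sigma_x$ are periodic and continuous in $x$. Define
\[
\theta_x=h\circ\psi_x-x\colon D_x\to E.
\]
This injective map depends only on $x$ mod $\Z^N$. If $\pi_x$ is the orthogonal projection onto $E_x$, then on the image of $\theta_x$
\begin{equation}\label{EqTheta}
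\theta_x^{-1}(v)=\pi_x\big(G(x+v)-G(x)\big).
\end{equation}
By the uniform continuity of $h$ and $G$, the maps $\theta_x^{\pm1}$ are equicontinuous, and there are closed balls $\cB_0,\cB\subset E$ centered at $0$ with $\cB_0\subset\theta_x(D_x)\subset\cB$ for all $x$.

Let
\[
\chi=-\lim_{n\to\infty}\tfrac1n\log\sup_x\|Df^{-n}|_{E_x}\|>0,\qquad r_1=\min(r,2).
\]
Choose $a$ and $b$ with
\begin{equation}\label{Eqab}
\chi<a<r_1\chi,\qquad r'a<b<r\chi,
\end{equation}
such that neither $e^a$ nor $e^b$ is a product of moduli of eigenvalues of $A$.

We now replace $(f,A,\chi,a,b)$ by $(f^m,A^m,m\chi,ma,mb)$ for a large $m$. We may then assume that $\cB\subset A\cB_0$, and that the maps
\[
F_x=\theta_{A^{-1}x}^{-1}\circ A^{-1}\circ\theta_x=\pi_{A^{-1}x}\big(f^{-1}\circ\psi_x-G(A^{-1}x)\big)\colon D_x\to D_{A^{-1}x}
\]
satisfy
\begin{equation}\label{EqKappa}
\|DF_x\|_{C^0}\le\kappa,\qquad\text{where }\kappa^r\le\tfrac14e^{-b}\text{ and }\kappa^{r_1}\le\tfrac14e^{-a}.
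\end{equation}
These maps are uniformly bounded in $C^r$, fix $0$, and are local diffeomorphisms at $0$.

\subsection{The basic inequalities}
For a continuous function $\Phi\colon E\to\R$, put
\[
\|\Phi\|_x=\|\Phi\circ\theta_x\|_{C^r(D_x)}\in[0,\infty].
\]
Thus each $x\in\T^N$ gives a way to measure the smoothness of functions on the fixed vector space $E$. This quantity is lower semicontinuous: if $x_n\to x$ and $\Phi_n\to\Phi$ uniformly on $\cB$, then $\|\Phi\|_x\le\liminf\|\Phi_n\|_{x_n}$. The first estimate below is an inequality of Lasota--Yorke type.

\begin{Lm}\label{LmIneq}
\begin{enumerate}
\item There is $C$ such that for all $x$ and $\Phi$,
\[
\|\Phi\|_x\le\tfrac12e^{-b}\|\Phi\circ A\|_{A^{-1}x}+C\sup_{A\cB}|\Phi|.
\]
\item For $\gamma\in\Lambda$ and $R>0$ there are $j\ge0$ and $C$ such that for all $x$, $\Phi$, and $w\in E$ with $|w|\le R$,
\[
\|\Phi\circ\tau_w\|_{x+w+\gamma}\le C\|\Phi\circ A^j\|_{A^{-j}x}.
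\]
\end{enumerate}
\end{Lm}
\begin{proof}
(1) We have $\Phi\circ\theta_x=u\circ F_x$ with $u=\Phi\circ A\circ\theta_{A^{-1}x}$. Let $k=\lfloor r\rfloor$. In the chain rule for $u\circ F_x$, the H\"older seminorm of $D^ku$ enters only through the term $(D^ku\circ F_x)(DF_x)^{\otimes k}$. Hence
\[
\|u\circ F_x\|_{C^r}\le\kappa^r\|u\|_{C^r}+C\|u\|_{C^k}\le2\kappa^r\|u\|_{C^r}+C'\|u\|_{C^0},
\]
where the second step is interpolation on a ball. Now use \eqref{EqKappa}.

(2) Lift $\gamma$ to $\R^N$, and choose $j$ with $A^{-j}(\cB+w)\subset\cB_0$ for all $|w|\le R$. By \eqref{EqTheta},
\[
\Phi\circ\tau_w\circ\theta_{x+w+\gamma}=(\Phi\circ A^j\circ\theta_{A^{-j}x})\circ\Psi,
\]
where $\Psi=\pi_{A^{-j}x}\big(f^{-j}\circ T_{-\gamma}\circ\psi_{x+w+\gamma}-G(A^{-j}x)\big)$. The map $\Psi$ is bounded in $C^r$, uniformly in $x$ and $w$.
\end{proof}

For $c\in\{a,b\}$ and $l\ge0$, set
\[
N_l(\Phi,x)=e^{-cl}\|\Phi\circ A^l\|_{A^{-l}x},\qquad M_l(\Phi)=e^{-cl}\sup_{A^l\cB}|\Phi|.
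\]
Since $\cB\subset A\cB_0$, we have $M_l(\Phi)\le e^cN_{l+1}(\Phi,x)$. Lemma \ref{LmIneq}(1) gives $N_l\le\frac12N_{l+1}+CM_{l+1}$, and therefore
\begin{equation}\label{EqLY}
N_l(\Phi,x)\le2^{l-n}N_n(\Phi,x)+C_0\max_{l\le j\le n}M_j(\Phi),\qquad0\le l\le n,
\end{equation}
with $C_0$ independent of $\Phi,x,l,n$.

\section{Regularity along expanding foliations}\label{SReg}

In this section we prove Proposition \ref{PropMain}. For $c\in\{a,b\}$ let
\[
\cV^c_x=\{\Phi\in C(E):\ \sup_{l\ge0}N_l(\Phi,x)<\infty\}.
\]
These spaces contain the constants. They play the role of the polynomials in nonstationary normal form coordinates \cite{GK,KS}, but they are defined at every point and with no condition on the spectrum.

\subsection{A Liouville theorem}

\begin{Prop}\label{PropLiouville}
\begin{enumerate}
\item The space $\cV^c=\cV^c_x$ does not depend on $x$, and for $\Phi\in\cV^c$
\begin{equation}\label{EqUniv}
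N_l(\Phi,x)\le C_0\sup_jM_j(\Phi)<\infty\qquad\text{for all }l\ge0.
\end{equation}
\item $\cV^c$ is a finite-dimensional space of polynomials, invariant under translations and under $\Phi\mapsto\Phi\circ A^{\pm1}$. The operator $\Phi\mapsto\Phi\circ A$ on $\cV^c$ has spectral radius less than $e^c$.
\item If $\Phi\in\cV^a$ and $D(\Phi\circ\theta_x)(0)=0$ for some $x$, then $\Phi$ is constant.
\end{enumerate}
\end{Prop}
\begin{proof}
{\bf Step 1: independence of $x$.}
Fix $\Phi$ and let $X=\{x\in\T^N:\Phi\in\cV^c_x\}$. Suppose $X\ne\emptyset$, so that $\sup_jM_j(\Phi)<\infty$. Letting $n\to\infty$ in \eqref{EqLY} gives \eqref{EqUniv} for all $x\in X$. This bound does not depend on $x$, so $X$ is closed by lower semicontinuity.

Let $x\in X$ and $\gamma\in\Lambda$. By Lemma \ref{LmIneq}(2) with $w=0$,
\[
N_n(\Phi,x+A^n\gamma)=e^{-cn}\|\Phi\circ A^n\|_{A^{-n}x+\gamma}\le C\,N_{n+j}(\Phi,x)\le C',
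\]
where $C'$ does not depend on $n$. By \eqref{EqLY},
\[
N_l(\Phi,x+A^n\gamma)\le2^{l-n}C'+C_0\sup_jM_j(\Phi),\qquad l\le n.
\]
Fix $l$ and let $n\to\infty$ along a sequence for which $A^n\gamma$ converges to some $\gamma'$. Lower semicontinuity gives $x+\gamma'\in X$. Thus $X+\Omega\subset X$. The set $\Omega$ is symmetric, so $(*)$ gives $X=\T^N$. This proves (1).

\smallskip
{\bf Step 2: finite dimension.}
Suppose that $\Phi\in\cV^c$ and that the $\lfloor r\rfloor$-jet of $\Phi\circ\theta_x$ at $0$ vanishes. Put $u_l=\Phi\circ A^l\circ\theta_{A^{-l}x}$. Since $u_l=u_{l+1}\circ F_{A^{-l}x}$, the $\lfloor r\rfloor$-jets of all the $u_l$ vanish at $0$. Taylor's formula for $u_n$ gives
\[
\|u_l\|_{C^0}\le Ce^{cn}(\kappa^{n-l}\delta)^r\to0\qquad\text{as }n\to\infty.
\]
So $\Phi$ vanishes on $A^l\cB_0$ for every $l$, that is, $\Phi=0$. Hence $\dim\cV^c<\infty$. The same argument, applied to $\Phi-\Phi(0)$ with $1$-jets and the exponent $r_1$, proves (3).

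\smallskip
{\bf Step 3: polynomials.}
If $\Phi\in\cV^c_x$, then $\Phi\circ A\in\cV^c_{A^{-1}x}$ by definition. Moreover $\Phi\circ\tau_w\in\cV^c_{x+w}$ for $w\in E$: apply Lemma \ref{LmIneq}(2) with $\gamma=0$ to $\Phi\circ A^l$, the point $A^{-l}x$ and the vector $A^{-l}w$. By (1), $\cV^c$ is invariant under translations and under $A$. By Step 2 it is also invariant under $A^{-1}$.

Translations define a continuous, hence smooth, representation of $E$ on $\cV^c$. So the elements of $\cV^c$ are smooth, and the derivatives $\partial_v$, $v\in E$, act on $\cV^c$ as commuting operators. The identity $\partial_v(\Phi\circ A)=(\partial_{Av}\Phi)\circ A$ shows that $\partial_v$ is conjugate to $\partial_{A^{-n}v}$, which tends to $0$. Thus every $\partial_v$ is nilpotent, and $\cV^c$ consists of polynomials.

The eigenvalues of $\Phi\mapsto\Phi\circ A$ on $\cV^c$ have modulus at most $e^c$, because $M_l(\Phi)$ is bounded in $l$. They are products of eigenvalues of $A$, so equality is excluded by the choice of $c$.
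\end{proof}

\subsection{Approximation of the conjugacy by polynomials}
We pass from the Liouville theorem to an estimate by a blow-up argument, following Simon's proof of the Schauder estimates \cite{Si}. Fix a coordinate of $\R^N$, and let $G_y(v)$ be that coordinate of $G(y+v)-G(y)$, for $v\in E$. Then $G_y\circ\theta_y$ is a coordinate of $\psi_y-G(y)$, so $\sup_y\|G_y\|_y<\infty$. We write $|\cdot|_\cB$ for the supremum norm on $\cB$ and $\dist_\cB$ for the associated distance.

\begin{Prop}\label{PropApprox}
For $c\in\{a,b\}$ there is $C$ such that
\[
\dist_\cB(G_y\circ A^{-n},\cV^c)\le Ce^{-cn}\qquad\text{for all }y\in\R^N,\ n\ge0.
\]
\end{Prop}
\begin{proof}
The left side is continuous and periodic in $y$. Let $d_n$ be its maximum, and suppose that $e^{cn}d_n$ is unbounded. Then for infinitely many $n$,
\begin{equation}\label{EqRecord}
e^{cn}d_n\ge1\qquad\text{and}\qquad d_{n-l}\le e^{cl}d_n\quad(0\le l\le n).
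\end{equation}
For such $n$, choose $y=y_n$ attaining $d_n$ and a best approximation $P\in\cV^c$. Put
\[
\Phi_n=(G_y\circ A^{-n}-P)/d_n,\qquad x_n=A^ny.
\]
Then $|\Phi_n|_\cB=\dist_\cB(\Phi_n,\cV^c)=1$. All constants below are independent of $n$ and $l$.

We first bound $M_l(\Phi_n)$ for $l\le n$. By \eqref{EqRecord} there are $Q_l\in\cV^c$, with $Q_0=0$, such that $|\Phi_n\circ A^l-Q_l|_\cB\le e^{cl}$. Since $A^{-1}\cB\subset\cB$, we get $|Q_{l+1}\circ A^{-1}-Q_l|_\cB\le Ce^{cl}$. As $|\cdot|_\cB$ is a norm on the finite-dimensional space $\cV^c$, it follows that
\[
|Q_{l+1}-Q_l\circ A|_\cB\le Ce^{cl}.
\]
The spectral radius bound in Proposition \ref{PropLiouville}(2) now gives $|Q_l|_\cB\le Ce^{cl}$. Hence $M_l(\Phi_n)\le C$ for $l\le n$.

Next we bound $N_n(\Phi_n,x_n)$. Write $\Phi_n\circ A^n=G_y/d_n-Q$ with $Q\in\cV^c$. Since $1/d_n\le e^{cn}$ and $M_n(\Phi_n)\le C$, we have $|Q|_\cB\le Ce^{cn}$. By \eqref{EqUniv} and the equivalence of norms on $\cV^c$, we get $\|Q\|_y\le Ce^{cn}$. Hence $N_n(\Phi_n,x_n)\le C$.

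By \eqref{EqLY}, $N_l(\Phi_n,x_n)\le C$ for all $l\le n$. In particular, for each $l$ the functions $\Phi_n$, $n\ge l$, are bounded and equicontinuous on $A^l\cB_0$. Along a subsequence, $\Phi_n\to\Phi$ locally uniformly and $x_n\to x$ in $\T^N$. By lower semicontinuity, $\Phi\in\cV^c_x=\cV^c$. This contradicts $\dist_\cB(\Phi,\cV^c)=1$.
\end{proof}

\begin{Lm}\label{LmLinear}
The space $\cV^a$ contains a nonzero linear functional.
\end{Lm}
\begin{proof}
This space of polynomials is closed under differentiation and contains the constants. So it suffices to find a nonconstant element.

Suppose there is none. Since $G_y(0)=0$, Proposition \ref{PropApprox} gives $|G_y\circ A^{-n}|_\cB\le Ce^{-an}$ for all $y$ and $n$. Take $\Phi=e^{an}G_y\circ A^{-n}$, $x=A^ny$ and $c=a$. Then $M_l(\Phi)\le C$ for $l\le n$, and $N_n(\Phi,x)=\|G_y\|_y\le C$. By \eqref{EqLY}, $\|\Phi\|_x\le C$. But $\Phi\circ\theta_x$ is a coordinate of $e^{an}(f^{-n}\circ\psi_x-G(y))$. As the coordinate and $y$ are arbitrary, $\|Df^{-n}|_{E_x}\|\le Ce^{-an}$ for all $x$ and $n$. This contradicts $a>\chi$.
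\end{proof}

\subsection{Proof of Proposition \ref{PropMain}}
We argue by induction on $\dim E$, for all pairs $(f,A)$ satisfying $(*)$. The case $E=0$ is trivial. As in \cite{Go,WX}, the weakest directions are treated first, but here the invariant subfoliations are produced by the argument.

Let $\cL\ne0$ be the space of linear functionals in $\cV^a$, and let $E'\subsetneq E$ be their common kernel. It is $A$-invariant. A basis of $\cL$ defines a linear map $L\colon E\to\R^{\dim\cL}$ with kernel $E'$. By \eqref{EqUniv}, the maps $L\circ\theta_x$ are uniformly bounded in $C^r$, so their derivatives at $0$ depend continuously on $x\in\T^N$. By Proposition \ref{PropLiouville}(3) these derivatives are onto. The zero set of $L\circ\theta_x$ is $\psi_x^{-1}(G(x+E'))$. The implicit function theorem, with constants uniform in $x$, shows that $E'$ is regular. So the proposition holds for $E'$.

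Let $E_0\subset E$ be the sum of the generalized eigenspaces of $A|_E$ with eigenvalues of modulus less than $e^a$. By Proposition \ref{PropLiouville}(2), all eigenvalues of $A$ on $E/E'\cong\cL^*$ have modulus less than $e^a$. Hence $E=E_0+E'$.

Let $e\in E_0$, and let $q>r'$ exceed the degrees of all elements of $\cV^b$. Since $|A^ne|\le Ce^{an}$, there is $t_0>0$ such that the points $0,te,\dots,qte$ lie in $A^{-n}\cB$ whenever $|t|\le t_0e^{-an}$. On $A^{-n}\cB$, Proposition \ref{PropApprox} approximates $G_y$ within $Ce^{-bn}$ by a polynomial of degree less than $q$. For $0<|t|\le t_0$, take the largest admissible $n$. Then
\[
|\Delta^q_{te}G(y)|\le Ce^{-bn}\le C'|t|^{b/a}.
\]
We have $b/a>r'$ by \eqref{Eqab}, and $\Delta^q_{te}G$ is bounded for all $t$. This gives the estimate in (1) for $e$. The estimate persists when $q$ is increased, so (1) follows from $E=E_0+E'$.

Finally, let $v\in E$ with $G(y+tv)-G(y)=o(t)$. By \eqref{EqTheta}, $\theta_y^{-1}(tv)=o(t)$. Since $L\circ\theta_y$ is Lipschitz, $tL(v)=o(t)$. So $v\in E'$, and $v=0$ by induction. This proves (2). \qed

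\section{Proofs of the theorems}\label{SProofs}

\subsection{Proof of Theorems \ref{ThmSmooth} and \ref{ThmMain}}
We use the classical description of H\"older spaces by differences in coordinate directions.

\begin{Thm}[{\cite[2.5.7 and 2.5.13]{Tr}}]\label{ThmDiff}
Let $s>0$ be a noninteger and $q>s$ an integer. Let $u$ be a bounded continuous function on $\R^n$. If $\|\Delta^q_{te}u\|_{C^0}\le C|t|^s$ for all $|t|\le1$ and all $e$ in some basis of $\R^n$, then $u\in C^s$.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{ThmSmooth}]
It suffices to treat finite noninteger $r$. Let $r'\in(1,r)$ be a noninteger. By Lemma \ref{LmLimit}, condition $(*)$ holds for both $f$ and $f^{-1}$. Apply Proposition \ref{PropMain} to $E^u$ for $f$, and to $E^s$ for $f^{-1}$. By part (1) and Theorem \ref{ThmDiff}, the periodic map $G-\id$ is $C^{r'}$. By part (2), $DG(y)$ is injective on $E^u$ and on $E^s$. It maps them into the unstable and stable spaces of $f$, which are complementary. So $DG(y)$ is invertible, and $G$ is a $C^{r'}$ diffeomorphism.
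\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
By the theorem of Franks and Manning \cite{Fr,Ma}, there is a homeomorphism $h$ homotopic to the identity with $h\al(g_0)=Ah$. The normal closure $\Gamma'$ of $g_1,\dots,g_d$ is the increasing union of the abelian groups $g_0^{-n}\langle g_1,\dots,g_d\rangle g_0^n$, so it is abelian. Theorem \ref{ThmTop}, applied to $h\al(\Gamma')h^{-1}$, shows that $h\al(g_i)h^{-1}$ is a translation. Comparing rotation vectors, we see that it is $\tau_{\rho_i}$. Theorem \ref{ThmSmooth} now gives the regularity of $h$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmSharp}}
We treat the $s$-degenerate case; for the other, carry out the construction with $A^{-1}$. We may assume that $r$ is not an integer. Write $\rho_i=v_i+q_i$ with $v_i\in E^s$ and $q_i\in V+\frac1m\Z^N$. Let $Q\subsetneq\T^N$ be the image of $V+\frac1m\Z^N$, which is a closed $A$-invariant subgroup.

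Let $e^\chi>1$ be the spectral radius of $A$ on $\R^N/V$. Let $E\subset E^u$ be the sum of the generalized eigenspaces of $A$ with eigenvalues of modulus $e^\chi$. Since $E\not\subset V$, there are $w\in E$ and $k\in m\Z^N\cap V^\perp$ with $\langle k,w\rangle\ne0$. For small $t\ne0$ put
\[
f=A+t\psi,\qquad\psi(x)=\sin(2\pi\langle k,x\rangle)\,w,\qquad h=\id+t\sum_{n\ge0}A^{-n-1}\psi\circ f^n.
\]
Then $h$ is the unique solution of $hf=Ah$ on $\R^N$ with $h-\id$ bounded. By structural stability it is a homeomorphism. The function $h-\id$ takes values in $E$ and is $Q$-invariant, so $h$ commutes with translations by $Q$. Define $\al=h^{-1}\bar\al(A,\brho)h$. It has the same rotation vectors as $\bar\al(A,\brho)$.

We have $f(0)=0$ and $\tr Df(0)=\tr A+2\pi t\langle k,w\rangle\ne\tr A$. An affine map conjugate to $f$ has linear part conjugate to $A$, as one sees on homology. So $f$ is not $C^1$ conjugate to an affine map. It remains to show that for $v\in E^s$ the map $h^{-1}\tau_vh$ is a $C^r$ diffeomorphism that tends to $\tau_v$ in $C^r$ as $t\to0$.

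We look for $\xi\colon\T^N/Q\to\mathrm{Hom}(E^s,E)$ such that the vector fields $X_v=v+\xi v$ satisfy $f_*X_v=X_{Av}$ for all $v\in E^s$. This is the equation
\[
\xi=\cL_t\xi-t(Df|_E)^{-1}D\psi|_{E^s},\qquad\text{where }\cL_t\xi=(Df|_E)^{-1}(\xi\circ f)\,A|_{E^s}.
\]
Let $e^{-\sigma}$ be the spectral radius of $A|_{E^s}$. On $C^r(\T^N/Q)$, the norm of $\cL_0^n$ is at most a polynomial in $n$ times $e^{n(-\chi+r\chi-\sigma)}$. This tends to $0$ because $r<r(A)$. For fixed $n$, the operator $\cL_t^n$ is $\cL_0^n$ followed by composition with a diffeomorphism and multiplication by a matrix function, both of which tend to the identity in $C^\infty$ as $t\to0$. So $\|\cL_t^n\|\le\frac12$ for some $n$ and all small $t$. The equation therefore has a solution with $\|\xi\|_{C^r}=O(t)$.

Let $\phi_v$ be the time-one map of $X_v$. It is a $C^r$ diffeomorphism, it tends to $\tau_v$ in $C^r$, and $f\phi_v=\phi_{Av}f$. For $x\in\R^N$, the vector $v'=h(\phi_vx)-h(x)$ lies in $v+E$. Moreover
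\[
A^nv'=h(\phi_{A^nv}f^nx)-h(f^nx)
\]
is bounded for $n\ge0$. Hence $v'=v$, that is, $\phi_v=h^{-1}\tau_vh$. \qed

\subsection{Proof of Theorem \ref{Thm2}}
We use three known results.

\begin{Thm}[{\cite[Theorem 1.1 and Remark 1.2]{HX}}]\label{ThmHX}
Under the hypotheses of Theorem \ref{Thm2}, the restriction of $\al$ to a finite index subgroup $\Gamma'$ is topologically conjugate to an affine action in which $\Gamma'\cap\Z^2$ acts by translations.
\end{Thm}

\begin{Thm}[\cite{KO}]\label{ThmKO}
Let $T$ be a circle diffeomorphism with irrational rotation number of constant type. If $\log DT$ is absolutely continuous with derivative in $L^p$ for some $p>1$, then the invariant probability measure of $T$ is absolutely continuous.
\end{Thm}

\begin{Thm}[\cite{Ll}]\label{ThmLl}
A conjugacy between two $C^r$ Anosov diffeomorphisms of $\T^2$, $r\ge2$, is $C^{r-\eps}$ if the eigenvalues at corresponding periodic orbits agree.
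\end{Thm}

Let $f=\al(g_0)$, and let $h$, $G$ and $T_\gamma$ be as in Section \ref{SPrelim}. A conjugacy between hyperbolic affine maps of a torus is affine \cite{Wa}, so we may take $h$ as the conjugacy in Theorem \ref{ThmHX}. Then $h\al(k\Z^2)h^{-1}$ is a group of translations for some $k\ge1$. It is infinite and normalized by $A$, so it is dense. A homeomorphism commuting with a dense group of translations is itself a translation. Thus $h\al h^{-1}=\bar\al(A,\brho)$, where $\rho_1,\rho_2$ generate an infinite group.

By Theorem \ref{ThmLl} and the symmetry between $f$ and $f^{-1}$, it suffices to show that $f$ and $A$ have the same unstable eigenvalues at periodic orbits. If $\brho$ is not $s$-degenerate, then by Lemma \ref{LmLimit}, Proposition \ref{PropMain} and Theorem \ref{ThmDiff}, $G$ is a $C^1$ immersion on each unstable line. The unstable eigenvalues then agree.

Suppose that $\brho$ is $s$-degenerate. Taking a multiple of some $\rho_i$, we find $v\in E^s\setminus\{0\}$ such that $T_v$ is a $C^2$ diffeomorphism. We reduce to circle maps, as is done in \cite{HX,DS}.

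\smallskip
{\bf Step 1: the stable holonomies have Lipschitz derivative.}
For a map $S$ preserving the unstable foliation of $f$, let $S'$ be the norm of its derivative along the leaves. Let $d^u$ be the distance along the leaves, and put $\varphi=\log f'$. For $s\in E^s$, the map $T_s$ acts between unstable leaves as a stable holonomy. It is therefore $C^1$ along them, and
\[
\log T_s'(x)=\sum_{j\ge0}\big(\varphi(f^jx)-\varphi(f^jT_sx)\big)
\]
is continuous in $(s,x)$. For $x,y$ on one unstable leaf, set
\begin{align*}
\beta(x,y)&=\sum_{j\ge1}\big(\varphi(f^{-j}x)-\varphi(f^{-j}y)\big),\\
K_S(x,y)&=\log S'(y)-\log S'(x)+\beta(Sx,Sy)-\beta(x,y).
\end{align*}
Since $f$ and $T_{\pm v}$ are $C^2$, both $|\beta|$ and $|K_{T_{\pm v}}|$ are at most $Cd^u$. Moreover $K_{f^{\pm1}}=0$ and $K_{ST}(x,y)=K_S(Tx,Ty)+K_T(x,y)$. Hence for some $\vartheta<1$ and all $n\ge0$,
\[
|K_{T_{\pm A^nv}}(x,y)|=|K_{T_{\pm v}}(f^{-n}x,f^{-n}y)|\le C\vartheta^nd^u(x,y).
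\]
Each $s\in E^s$ has an expansion $s=\sum_{n\ge0}m_nA^nv$ with bounded integers $m_n$. Add the vectors $\pm A^nv$ one at a time. The partial sums are bounded, so the corresponding holonomies are uniformly Lipschitz along the leaves. Summing the last estimate and passing to the limit gives $|K_{T_s}|\le C_sd^u$. Thus $\log T_s'$ is Lipschitz along unstable leaves.

\smallskip
{\bf Step 2: the unstable eigenvalues.}
Let $e_1,e_2$ be the standard basis of $\Z^2$. On $\T^2$ we have $T_{\pi^ue_i}=T_{-\pi^se_i}$. By Step 1, these two maps act on the leaf $G(E^u)$ as $C^{1+\mathrm{Lip}}$ diffeomorphisms. The quotient of the leaf by the first is a circle. The second induces a $C^{1+\mathrm{Lip}}$ diffeomorphism of this circle, whose rotation number is a quadratic irrational. By Theorem \ref{ThmKO}, $h$ is absolutely continuous on $G(E^u)$. Using the $C^1$ holonomies $T_s$, we see that it is absolutely continuous on every unstable leaf.

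The measure of maximal entropy $G_*\mathrm{Leb}$ therefore has absolutely continuous unstable conditional measures. So it is the SRB measure, which is the equilibrium state of $-\varphi$. H\"older potentials with the same equilibrium state are cohomologous up to a constant, and $-\varphi$ has zero pressure \cite{Bo}. Hence $\varphi$ is cohomologous to $h_{\mathrm{top}}(f)=\log\|A|_{E^u}\|$. The unstable eigenvalues at periodic orbits thus agree in modulus, and the topological conjugacy determines their signs. \qed

\begin{thebibliography}{KSW}
\bibitem[BL]{BL} Y. Benoist and F. Labourie, \emph{Sur les diff\'eomorphismes d'Anosov affines \`a feuilletages stable et instable diff\'erentiables}, Invent. Math. 111 (1993), 285--308.
\bibitem[Bo]{Bo} R. Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.
\bibitem[Bre]{Bre} G. Bredon, \emph{Sheaf theory}, 2nd ed., Springer, 1997.
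\bibitem[Bri]{Bri} M. Brin, \emph{Topological transitivity of one class of dynamic systems and flows of frames on manifolds of negative curvature}, Funct. Anal. Appl. 9 (1975), 8--16.
\bibitem[DS]{DS} C. Dong and Y. Shi, \emph{Global rigidity of smooth $\Z\ltimes_\lambda\R$-actions on $\T^2$}, arXiv:2403.10060.
\bibitem[Fr]{Fr} J. Franks, \emph{Anosov diffeomorphisms}, Proc. Sympos. Pure Math. 14 (1970), 61--93.
\bibitem[Go]{Go} A. Gogolev, \emph{Smooth conjugacy of Anosov diffeomorphisms on higher-dimensional tori}, J. Mod. Dyn. 2 (2008), 645--700.
\bibitem[GK]{GK} M. Guysinsky and A. Katok, \emph{Normal forms and invariant geometric structures for dynamical systems with invariant contracting foliations}, Math. Res. Lett. 5 (1998), 149--163.
\bibitem[HX]{HX} S. Hurtado and J. Xue, \emph{Global rigidity of some abelian-by-cyclic group actions on $\T^2$}, arXiv:1909.10112.
\bibitem[KS]{KS} B. Kalinin and V. Sadovskaya, \emph{Normal forms for non-uniform contractions}, arXiv:1604.03963.
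\bibitem[KSW]{KSW} B. Kalinin, V. Sadovskaya and Z. J. Wang, \emph{Global smooth rigidity for toral automorphisms}, arXiv:2407.13877.
\bibitem[KO]{KO} Y. Katznelson and D. Ornstein, \emph{The absolute continuity of the conjugation of certain diffeomorphisms of the circle}, Ergodic Theory Dynam. Systems 9 (1989), 681--690.
\bibitem[Ll]{Ll} R. de la Llave, \emph{Smooth conjugacy and S-R-B measures for uniformly and non-uniformly hyperbolic systems}, Comm. Math. Phys. 150 (1992), 289--320.
\bibitem[Ma]{Ma} A. Manning, \emph{There are no new Anosov diffeomorphisms on tori}, Amer. J. Math. 96 (1974), 422--429.
\bibitem[RH]{RH} F. Rodriguez Hertz, \emph{Stable ergodicity of certain linear automorphisms of the torus}, Ann. of Math. 162 (2005), 65--107.
\bibitem[Si]{Si} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997), 391--407.
\bibitem[Tr]{Tr} H. Triebel, \emph{Theory of function spaces}, Birkh\"auser, 1983.
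\bibitem[Wa]{Wa} P. Walters, \emph{Conjugacy properties of affine transformations of nilmanifolds}, Math. Systems Theory 4 (1970), 327--333.
\bibitem[WX]{WX} A. Wilkinson and J. Xue, \emph{Rigidity of some abelian-by-cyclic solvable group actions on $\T^N$}, arXiv:1902.01003.
\end{thebibliography}

\end{document}
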